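\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Exact growth of the critical norm]
{Exact blow-up rate of the critical $L^q$ norm \\ for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K58, 35B40, 35B44, 35B33.}
\keywords{Semilinear heat equation, critical $L^q$ norm, blow-up rate, quantization, uniqueness of the self-similar profile}

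\begin{abstract}
Mizoguchi and Souplet proved that the critical norm $\|u(t)\|_{q^*}$, $q^*=N(p-1)/2$, tends to infinity for every type~I blow-up solution of $u_t=\Delta u+|u|^{p-1}u$. We determine how fast, in a general smooth domain and without symmetry.

For $p$ up to the Sobolev exponent $p_S$ and localized data of any sign, the growth is quantized. Either $\|u(t)\|_{q^*}^{q^*}\sim k\Lambda|\log(T-t)|^{1+N/2}$, where $k$ is the number of blow-up points and $\Lambda=\Lambda(N,p)$ is explicit, or $\|u(t)\|_{q^*}^{q^*}$ grows faster than $(T-t)^{-\gamma}$ for every $\gamma<1/4$. For $p<p_S$ this covers all blow-up solutions. The exponent $1/4$ is optimal when $N=1$.

For $p>p_S$, if $u\ge0$ or $p$ is an odd integer, the ratio $\|u(t)\|_{q^*}^{q^*}/|\log(T-t)|$ has a limit in $(0,\infty]$, which we compute from the self-similar profiles of $u$. To this end we prove that a limit profile which decays at infinity is the only limit profile at its blow-up point.
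\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
This article is concerned with the problem
\be\label{P}
\left\{
\begin{array}{rcll}
u_t&=&\Delta u+|u|^{p-1}u, &\quad t>0,\ x\in \Omega, \\
u&=&0, &\quad t>0,\ x\in \partial\Omega, \\
u(0,x)&=&u_0(x), &\quad x\in\Omega.
\end{array}
\right.
\ee
Throughout, $p>1$, $u_0\in L^\infty(\Omega)$, and $\Omega\subset\R^N$, $N\ge1$, is a bounded or unbounded domain, uniformly of class $C^{2+\alpha}$. We assume that the maximal existence time $T$ of the classical solution is finite. We write $\|u\|_q^q=\int_\Omega|u|^q\,dx$ for all $q>0$, and we set
$$p_S=\frac{N+2}{(N-2)_+},\qquad \beta=\frac1{p-1},\qquad \kappa=\beta^\beta,\qquad q^*=\frac{N(p-1)}2 .$$
Blow-up is of type~I if, for some $M>0$,
\be\label{typeI}
\|u(t)\|_\infty\le M(T-t)^{-\beta},\quad 0\le t<T,
\ee
and of type~II otherwise.

The quantity $\|u\|_{q^*}$ is unchanged by the scaling of the equation, and local existence theory does not decide whether it blows up. The main theorem of Mizoguchi and Souplet \cite{MS} states that \eqref{typeI} implies $\|u(t)\|_{q^*}\to\infty$ as $t\to T$, and also that
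$$I_{a,r}(t):=\int_{\Omega\cap B_r(a)}|u(t,x)|^{q^*}dx\to\infty$$
for every blow-up point $a$ and every $r>0$. The role of assumption \eqref{typeI} has since been clarified.

\vskip 2pt
$\bullet$ If $p<p_S$, then \eqref{typeI} always holds. See \cite{GK87}, \cite{GMS} for convex domains and Miura, Takahashi and Zhanpeisov \cite[Theorem~1.1]{MTZa} for all the domains considered here.

\vskip 2pt
$\bullet$ If $p=p_S$ and $\Omega=\R^N$, Miura, Takahashi and Zhou \cite[Theorems~1.1 and~1.2]{MTZb} showed that \eqref{typeI} always holds for $N\ge7$, and that the critical norm blows up for $N\ge6$. For $3\le N\le5$ it can stay bounded (see the references in \cite{MS}, \cite{MTZb}).

\vskip 2pt
$\bullet$ If $p>p_S$ and $\Omega=\R^N$, Miura and Takahashi \cite{MT} showed that the critical norm blows up for both types of blow-up.

\vskip 2pt
Giga and Kohn \cite[Section~7]{GK87} also asked for the {\it rate} at which the $L^q$ norms blow up. For $q=q^*$, apart from computations for particular solutions, the following is known:
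\begin{itemize}
\item[(a)] for $q^*\in\{1,2\}$, there are elementary logarithmic lower bounds (see \cite[Propositions~16.3 and~16.3a]{QS});
\item[(b)] for $p>p_S$ and $\Omega=\R^N$, Barker, Miura and Takahashi \cite{BMT} obtained a quadruple logarithmic lower bound along a sequence of times, and the bound $\|u(t)\|_{q^*}^{q^*}\ge c|\log(T-t)|$ when $u$ stays bounded in weak $L^{q^*}$.
\end{itemize}
These are one-sided estimates. Our aim is to replace the conclusion of \cite{MS} by an asymptotic formula. For $p\le p_S$, the least possible growth turns out to be larger than $|\log(T-t)|$.

\subsection{Main results}
Extend $u$ by $0$ outside $\Omega$. For $b\in\R^N$, the similarity variables of \cite{GK85} are given by
\be\label{defw}
w_b(s,y)=(T-t)^\beta u\bigl(t,b+y\sqrt{T-t}\bigr),\qquad s=-\log(T-t).
\ee
We call a blow-up point $a$ {\it nondegenerate} if, for one choice of the sign,
\be\label{nondeg}
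\lim_{s\to\infty}s\bigl(\pm w_a(s,y)-\kappa\bigr)=-\frac{\kappa}{4p}\bigl(|y|^2-2N\bigr)\quad\hbox{in }L^2_{loc}(\R^N).
\ee
See \cite{BK}, \cite{MZ97} for the existence and stability of this behavior. All other blow-up points are called {\it degenerate}. With the convention $|S^0|=2$, let
$$\Lambda=\frac{|S^{N-1}|}{N+2}\Bigl(\frac{2\sqrt p}{p-1}\Bigr)^N .$$

\begin{thm}\label{thm1}
Let $1<p\le p_S$ and let $u$ be a type~I blow-up solution of \eqref{P}.
\begin{itemize}
\item[(i)] If $a$ is a nondegenerate blow-up point, then for all small $r>0$,
$$\lim_{t\to T}\frac{I_{a,r}(t)}{|\log(T-t)|^{1+N/2}}=\Lambda.$$
\item[(ii)] If $a$ is a degenerate blow-up point, then for all $r>0$ and $\gamma<1/4$,
$$\lim_{t\to T}\,(T-t)^{\gamma}I_{a,r}(t)=\infty.$$
\item[(iii)] In all cases,
$$\liminf_{t\to T}\frac{\|u(t)\|_{q^*}^{q^*}}{|\log(T-t)|^{1+N/2}}\ge\Lambda .$$
\item[(iv)] Let $u_0\in L^{q^*}(\Omega)$, with bounded support if $q^*<1$. If $u$ has no degenerate blow-up point, then it has a finite number $k\ge1$ of blow-up points, and
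$$\lim_{t\to T}\frac{\|u(t)\|_{q^*}^{q^*}}{|\log(T-t)|^{1+N/2}}=k\Lambda .$$
\end{itemize}
\end{thm}

The type~I estimates of \cite{MTZa}, \cite{MTZb} recalled above turn this into an unconditional statement.

\begin{cor}\label{cor2}
Assume that $1<p<p_S$, or that $p=p_S$, $N\ge7$ and $\Omega=\R^N$. Then the conclusions of Theorem~\ref{thm1} hold for every blow-up solution. In particular, if $p<p_S$ and $\Omega$ is bounded, then
$$\lim_{t\to T}\frac{\|u(t)\|_{q^*}^{q^*}}{|\log(T-t)|^{1+N/2}}\quad\hbox{exists and belongs to }\{\Lambda,2\Lambda,3\Lambda,\dots\}\cup\{\infty\}.$$
\end{cor}

For $p>p_S$ a slower rate appears. By a {\it profile} we mean a bounded solution of
\be\label{profile}
\Delta\varphi-\frac y2\cdot\nabla\varphi-\beta\varphi+|\varphi|^{p-1}\varphi=0,\qquad y\in\R^N.
\ee
Let $\omega(a)$ be the set of all locally uniform limits of $w_a(s_n)$ with $s_n\to\infty$. At a blow-up point of a type~I solution, $\omega(a)$ consists of nonzero profiles (Proposition~\ref{propomega}). A profile $\varphi\not\equiv0$ is called {\it decaying} if $\varphi(y)\to0$ as $|y|\to\infty$. In that case the limit
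$$\varphi_\infty(\nu)=\lim_{r\to\infty}r^{2\beta}\varphi(r\nu),\qquad \nu\in S^{N-1},$$
exists and is not identically zero (Lemma~\ref{lemdecay}). Positive decaying profiles exist for $p_S<p<1+6/(N-10)_+$; see \cite{QS} and the references therein.

\begin{thm}\label{thm3}
Let $p>p_S$ and let $u$ be a type~I blow-up solution of \eqref{P}. Assume that $u_0\ge0$ or that $p$ is an odd integer.
\begin{itemize}
\item[(i)] If $a$ is a blow-up point and $\omega(a)$ contains a decaying profile $\varphi$, then $\omega(a)=\{\varphi\}$ and
\be\label{conical}
u(t,x)=(T-t)^{-\beta}\varphi\Bigl(\frac{x-a}{\sqrt{T-t}}\Bigr)+o\bigl((T-t+|x-a|^2)^{-\beta}\bigr)\quad\hbox{as }(t,x)\to(T,a).
\ee
Moreover, for all small $r>0$,
$$\lim_{t\to T}\frac{I_{a,r}(t)}{|\log(T-t)|}=\mu(a):=\frac12\int_{S^{N-1}}|\varphi_\infty|^{q^*}\in(0,\infty).$$
\item[(ii)] At any other blow-up point $a$, and for all $r>0$, this ratio tends to $\mu(a):=\infty$.
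\item[(iii)] If $u_0\in L^{q^*}(\Omega)$, then, summing over all blow-up points,
$$\lim_{t\to T}\frac{\|u(t)\|_{q^*}^{q^*}}{|\log(T-t)|}=\sum_a\mu(a)\in(0,\infty].$$
\end{itemize}
\end{thm}

\begin{rem}\label{rem1}
(i) {\bf Optimality.} By assertion (i) of Theorem~\ref{thm1}, the exponent $1+N/2$ and the constant $\Lambda$ are attained. For $N=1$ there are degenerate points at which $I_{a,r}(t)\sim c(T-t)^{-1/4}$; see the Appendix. We do not prove that $1/4$ is optimal for $N\ge2$.

\smallskip
(ii) {\bf Constant profiles for $p>p_S$.} Assertions (i) and (ii) of Theorem~\ref{thm1} are proved below for every $p>1$, at any point where $\omega(a)=\{\kappa\}$ or $\{-\kappa\}$.

\smallskip
(iii) {\bf Cases not covered.} We do not treat type~II blow-up, which requires $p\ge p_S$. The assumption on $u_0$ or $p$ in Theorem~\ref{thm3} serves only to make the nonlinearity analytic near $\varphi$. Without it, the proof still gives assertion (ii), as well as $\liminf_{t\to T}I_{a,r}(t)/|\log(T-t)|>0$ at every blow-up point, but not the existence of the limit.
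\end{rem}

\subsection{Outline of proof}
For $p\le p_S$, up to a sign, $w_a$ converges to $\kappa$ at each blow-up point. We study the linear equation solved by the directional derivatives of $w_a$. It shows that either \eqref{nondeg} holds, or some derivative $\partial_\nu w_a$ decays at least almost like $e^{-s/2}$.

In the first case, we follow the Gaussian mean of $w_b$ for $b$ near $a$. This gives an equivalent of $u$ in a full neighborhood of $(T,a)$, which we integrate.

In the second case, no such equivalent is available in general. We instead bound $w_{a+\theta\nu}$ from below by its third order Taylor polynomial in $\theta$, using the convexity of the nonlinearity. The cubic term is not known to be small, but it is nonnegative for one sign of $\theta$. Hence $w_a$ stays of order one along a segment of length almost $e^{s/4}$.

For Theorem~\ref{thm3}(i), we prove a \L ojasiewicz inequality near a decaying profile. For Theorem~\ref{thm3}(ii), we use backward uniqueness to show that each point where $|u|$ reaches the type~I size leaves a fixed amount of critical norm nearby, at all later times.

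\begin{rem}\label{rem2}
(i) The behavior of $w_a-\kappa$ was classified by Filippas and Kohn \cite{FK}, Herrero and Vel\'azquez \cite{HV93}, Filippas and Liu \cite{FL} and Vel\'azquez \cite{Ve93}. We use their splitting into unstable, neutral and stable modes. Applying it to each derivative separately produces an exponentially flat direction even when $w_a-\kappa$ is of order $1/s$.

The profile at a nondegenerate point (Proposition~\ref{propprofile}) is classical for positive solutions with $p<p_S$; see \cite{Ve92}, \cite{MZ98}, \cite{So}. We include a short proof that covers our setting. The main new point in Theorem~\ref{thm1} is the bound valid at {\it all} degenerate points, whose geometry can be complicated when $N\ge2$. For this, and for the idea of moving the center $b$, see Merle and Zaag \cite{MZ22}.

\smallskip
(ii) In the radial case, convergence to a single profile and its relation to $u(T,\cdot)$ are treated in \cite{MM}. Our proof of uniqueness follows the method of Simon \cite{Si}. The corresponding result for mean curvature flow is due to Chodosh and Schulze \cite{CS}. The use of backward uniqueness for the critical norm comes from \cite{ESS} and \cite{MS}.
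\end{rem}

Section~2 collects the tools common to both theorems. Theorems~\ref{thm1} and~\ref{thm3} are proved in Sections~3 and~4. The Appendix contains the one-dimensional example.

\section{Preliminaries}

From now on, $p>1$ is arbitrary unless otherwise stated, $u$ satisfies \eqref{typeI}, and $f(z)=|z|^{p-1}z$.

\subsection{Weighted spaces}
Let
$$\cL=\Delta-\frac y2\cdot\nabla,\qquad \rho(y)=(4\pi)^{-N/2}e^{-|y|^2/4},\qquad \av{\psi}=\int_{\R^N}\psi\rho\,dy.$$
The norms of $L^2_\rho$ and of $H=H^1_\rho$ are given by $\|\psi\|^2=\av{\psi^2}$ and $\|\psi\|_H^2=\|\psi\|^2+\|\nabla\psi\|^2$. The operator $-\cL$ is self-adjoint in $L^2_\rho$. Its eigenvalues are $j/2$, $j\ge0$, with Hermite polynomials of degree $j$ as eigenfunctions. We recall the standard inequalities
\be\label{poincare}
\|\psi-\av\psi\|^2\le2\|\nabla\psi\|^2,\qquad \bigl\||y|\psi\bigr\|\le C\|\psi\|_H .
\ee
The embedding $H\subset L^2_\rho$ is compact. Hence, for all $K,\eta>0$, there is $\delta>0$ such that
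\be\label{smallV}
\|V\|_\infty\le K,\ \ \|V\|\le\delta\quad\Longrightarrow\quad\|V\psi\|\le\eta\|\psi\|_H\ \hbox{ for all }\psi\in H.
\ee
The semigroup generated by $\cL$ is given by Mehler's formula
\be\label{mehler}
e^{\tau\cL}\psi(y)=\int_{\R^N}\psi\bigl(e^{-\tau/2}y+\sqrt{1-e^{-\tau}}\,\xi\bigr)\rho(\xi)\,d\xi .
\ee

\begin{lem}\label{lempoint}
Let $0<\eps\le1/16$, $\tau=\log(1/\eps)$ and $C_0,d\ge0$. Assume that $z$ has polynomial growth and satisfies $|z_s-\cL z|\le C_0|z|+d\,e^{\eps|y|^2}$ in $[s-\tau,s]\times\R^N$. Then
$$|z(s,y)|\le C(N,C_0,\eps)\bigl(\|z(s-\tau)\|+d\bigr)e^{\eps|y|^2}.$$
\end{lem}

\begin{proof}
By \eqref{mehler} and the Cauchy--Schwarz inequality, $|e^{\tau\cL}\psi(y)|\le C\exp(e^{-\tau}|y|^2/4)\|\psi\|$. The argument of $\psi$ in \eqref{mehler} has squared length at most $|y|^2+|\xi|^2$, so that $e^{\tau'\cL}e^{\eps|y|^2}\le Ce^{\eps|y|^2}$ for all $\tau'\ge0$. We conclude by comparison and Duhamel's formula.
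\end{proof}

\subsection{Local criterion for excluding blow-up}
The next lemma is a one-sided version of \cite[Proposition~2.1]{MS}. Criteria of this kind go back to \cite{GK89}.

\begin{lem}\label{lemeps}
There exist $\eps_0,C>0$, depending only on $N,p,M$, with the following property. If $b\in\R^N$ and $\|(w_b)_+(\sigma)\|\le\eps_0$ for some $\sigma\ge-\log T$, then $u(t,b)\le Ce^{\beta\sigma}$ for all $t<T$. The same holds for $-u$.
\end{lem}

\begin{proof}
The function $z=(w_b)_+$ satisfies $0\le z\le M$, and $z_s\le\cL z-\beta z+z^p$ weakly in all of $\R^N$. Let $\bar p=\min(p,2)$ and fix $\eta\in(0,1)$ with $(\beta-\eta)\bar p>\beta$. If $\eps_0$ is small, then \eqref{smallV} with $V=z^{p-1}$ gives $\av{z^{p+1}}\le\eta\|z\|_H^2$ as long as $\|z\|\le2\eps_0$. Testing with $z\rho$, we obtain
$$\|z(\sigma+\tau)\|\le\eps_0e^{-(\beta-\eta)\tau},\qquad\tau\ge0.$$
Testing with $\rho$, we obtain $(e^{\beta\tau}\av z)'\le e^{\beta\tau}\av{z^p}\le Ce^{\beta\tau}\|z\|^{\bar p}$, which is integrable. Thus $\av{z(s)}\le Ce^{-\beta(s-\sigma)}$. For $s\ge\sigma+1$, comparison and \eqref{mehler} yield
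$$z(s,0)\le e^{M^{p-1}}\bigl(e^{\cL}z(s-1)\bigr)(0)\le C\av{z(s-1)}\le Ce^{-\beta(s-\sigma)}.$$
This is the assertion for $s\ge\sigma+1$. For $s\le\sigma+1$ it follows from \eqref{typeI}.
\end{proof}

Since $\|w_b(\sigma)\|$ is continuous in $b$, we deduce that
\be\label{lowerw}
\|w_a(s)\|\ge\eps_0\quad\hbox{for all $s$, at every blow-up point $a$.}
\ee
If $u(t_0)\in L^{q^*}(\Omega)$ for some $t_0\in[0,T)$, then $\|w_b(-\log(T-t_0))\|\to0$ as $|b|\to\infty$. In this case there exist $R,C>0$ such that
\be\label{far}
|u(t,x)|\le C,\qquad 0<t<T,\ |x|\ge R,
\ee
and the blow-up set is compact and nonempty.

\subsection{Localization and limit profiles}\label{secloc}
Suppose that $a=0\in\Omega$. Take $r_0>0$ with $B_{3r_0}\subset\Omega$, and $\chi\in C_c^\infty(B_{2r_0})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{r_0}$. For $|b|\le r_0/2$, define $W_b$ by \eqref{defw} with $\chi u+1-\chi$ in place of $u$. Then
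\be\label{eqW}
\partial_sW_b=\cN(W_b)+g_b\ \hbox{ in }\R^N,\qquad\hbox{where }\ \cN(\psi)=\cL\psi-\beta\psi+f(\psi).
\ee
For $|y|\le r_0e^{s/2}/2$ we have $W_b=w_b$ and $g_b=0$. We write $W=W_0$ and $g=g_0$, so that $W_b(s,y)=W(s,y+be^{s/2})$.

For large $s$ we have $|W_b|\le M+1$. By \eqref{typeI} and interior parabolic estimates, the space derivatives of $W_b$ up to order three are bounded, and so are $g_b$ and $\nabla g_b$. In view of the support of $g_b$, it follows that
\be\label{estg}
|g_b|+|\nabla g_b|\le C_{K,\eps}\,e^{-Ks+\eps|y|^2}\qquad\hbox{for all }K,\eps>0,
\ee
uniformly in $b$. Let
$$E(\psi)=\Bigl\langle\frac12|\nabla\psi|^2+\frac\beta2\psi^2-\frac{|\psi|^{p+1}}{p+1}\Bigr\rangle,\qquad D(s)=\|\cN(W(s))\|+e^{-s}.$$
Both $E(W)$ and $D$ are bounded. Since $\frac d{ds}E(W)=-\av{\cN(W)(\cN(W)+g)}$, we have, for large $s$,
\be\label{energy}
\frac d{ds}\bigl(E(W)+e^{-2s}\bigr)\le-\frac14D^2,\qquad\|W_s\|\le D .
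\ee

The absence of type~I blow-up on the boundary is due to Fujishima and Ishige \cite{FI} and Torebek \cite{To}. We include an argument for completeness.

\begin{prop}\label{propomega}
Every blow-up point $a$ belongs to $\Omega$, and $\omega(a)$ is a nonempty connected set of nonzero profiles. If $w_a(s_n)\to\varphi$ with $s_n\to\infty$, then $w_a(s_n+s,y)\to\varphi(y)$ locally uniformly in $\R\times\R^N$. If $p\le p_S$, then $\omega(a)=\{\kappa\}$ or $\{-\kappa\}$.
\end{prop}

\begin{proof}
Let $a\in\Omega$. The orbit of $W$ is relatively compact in $C^2_{loc}$, and $\int^\infty\|W_s\|^2ds<\infty$ by \eqref{energy}. Together with \eqref{lowerw}, this proves the assertions for general $p$. For $p\le p_S$, the only profiles are $0$ and $\pm\kappa$, by \cite[Theorem~1]{GK85}.

Let $a\in\partial\Omega$. After a rotation, some sequence $w_a(s_n+\cdot)$ converges to a bounded solution $\bar w$ of $\bar w_s=\cN(\bar w)$ in $\R\times\{y_1>0\}$, which vanishes on $\{y_1=0\}$. By the energy identity in the half-space, $\bar w(s)$ converges along a sequence to a bounded stationary solution $\varphi$. We multiply \eqref{profile} by $\rho\,\partial_1\varphi$ and by $\rho y_1\varphi$, integrate over the half-space, and eliminate the term $|\varphi|^{p+1}$. This gives
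$$\int_{y_1>0}\Bigl(\frac{p-1}{2(p+1)}|\nabla\varphi|^2+\frac{\varphi^2}{4(p+1)}\Bigr)y_1\rho\,dy+\int_{y_1=0}|\nabla\varphi|^2\rho\,dy'=0 .$$
Hence $\varphi=0$ and $\liminf_{s\to\infty}\|w_a(s)\|=0$. By \eqref{lowerw}, $a$ is not a blow-up point.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

In the three propositions below, $p>1$ is arbitrary, $a=0\in\Omega$, and $W(s)\to\kappa$ locally uniformly. We put $V=f'(W)-f'(\kappa)$. By \eqref{smallV},
\be\label{Vo}
\|V\psi\|\le o(1)\|\psi\|_H\quad\hbox{as }s\to\infty .
\ee
We also note that $f'(\kappa)=1+\beta$ and $f''(\kappa)=p/\kappa$.

\begin{prop}\label{propalt}
If $0$ is nondegenerate, then
\be\label{caseN}
\Bigl\|W(s)-\kappa+\frac\kappa{4ps}(|y|^2-2N)\Bigr\|_H=o(1/s).
\ee
If $0$ is degenerate, then there is a unit vector $\nu$ such that
\be\label{caseD}
\|\partial_\nu W(s)\|\le C_\eps e^{-(1/2-\eps)s}\quad\hbox{for all }\eps>0.
\ee
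\end{prop}

\begin{proof}
Property \eqref{caseN} implies \eqref{nondeg}, while \eqref{caseD} excludes it. It is thus enough to show that one of them holds.

\smallskip
{\bf Step 1.} {\it The dominant mode of a derivative.}
For $|\nu|=1$, the function $z=\partial_\nu W$ solves
\be\label{eqz}
z_s=(\cL+\tfrac12)z+Vz+\partial_\nu g.
\ee
Write $z=z_0+z_1+z_2$, where $z_0=\av z$, $z_1=y\cdot A\nu$ and $A(s)=\av{\nabla^2W(s)}$. Then $z_0$ and $z_1$ are the projections of $z$ on the first two eigenspaces, and $\|\nabla z_2\|\ge\|z_2\|$. Set
$$X=\|z_0\|^2,\qquad Y=\|z_1\|^2=2|A\nu|^2,\qquad Z=\|z_2\|^2+e^{-s},\qquad S=X+Y+Z.$$
By \eqref{Vo}, $|\av{Vzz_j}|\le o(1)\|z_j\|_H\|z\|$. Testing \eqref{eqz} with $z_j\rho$ and using \eqref{estg}, we get
\be\label{XYZ}
X'\ge X-\eta S,\qquad|Y'|\le\eta S,\qquad Z'\le-Z+\eta S,
\ee
where $\eta=\eta(s)\to0$ does not depend on $\nu$.

Fix $\delta\in(0,1)$. At all large times at which $X\ge\delta(Y+Z)$, both $X'$ and $(X-\delta(Y+Z))'$ are at least $X/2>0$. If there were such a time, the inequality would persist and $X$ would be unbounded. Therefore $X=o(Y+Z)$, uniformly in $\nu$.

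By \eqref{XYZ}, the ratio $\Theta=Y/(Y+Z)$ now satisfies
\be\label{Theta}
\Theta'\ge\Theta(1-\Theta)-2\eta
\ee
for large $s$. Hence, for each $\nu$, either $\Theta\to0$ or $\Theta\to1$. If $\Theta\to0$ for some $\nu$, then $S\sim Z$ and $Z'\le-(1-o(1))Z$, which gives \eqref{caseD}.

Assume from now on that $\Theta\to1$ for every $\nu$. By \eqref{Theta}, the open sets $\{\nu:\Theta(s)>1/2\}$ increase with $s$ for large $s$. They cover the sphere, so one of them is the whole sphere. By \eqref{Theta} again, $\Theta\to1$ uniformly. Thus
\be\label{neutral}
\|\partial_\nu W-y\cdot A\nu\|+e^{-s/2}=o(|A\nu|),\quad\hbox{uniformly in }\nu .
\ee
In particular, $A(s)$ is invertible for large $s$.

\smallskip
{\bf Step 2.} {\it The equation for $A$.}
Let $|A|$ be the Euclidean norm of $A$. It tends to $0$, and $|A|'=o(|A|)$ by \eqref{XYZ}. Put $v=W-\kappa$ and $Q=\frac12y\cdot Ay-\operatorname{tr}A$. By \eqref{neutral} and \eqref{poincare}, $\|v-\av v-Q\|_H=o(|A|)$. Since $W$ is bounded, \eqref{eqW} gives
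$$\av v'=\av v+O\bigl(\av v^2+|A|^2\bigr).$$
The argument used for $X$ shows that $\av v=o(|A|)$. Therefore
\be\label{vQ}
\|v-Q\|_H=o(|A|),\qquad\bigl\||y|v\bigr\|\le C|A|.
\ee
We have $|V|\le C|v|$ and $V=pv/\kappa+O(v^2)$. Testing \eqref{eqz} with $y\rho$ and using \eqref{neutral} and \eqref{vQ}, we obtain
$$2A'\nu=\av{yVz}+\av{y\,\partial_\nu g}=\frac p\kappa\av{y\,Q\,(y\cdot A\nu)}+o(|A||A\nu|).$$
Since $\av{y_iy_jQ}=4A_{ij}$, the symmetric matrix $B=-2pA/\kappa$ satisfies
$$B'\nu=-B^2\nu+o(|B||B\nu|),\quad\hbox{uniformly in }\nu.$$

\smallskip
{\bf Step 3.} {\it Conclusion.}
Let $\alpha_1\le\alpha_N$ be the extreme eigenvalues of $B$, and let $\alpha=\max(|\alpha_1|,|\alpha_N|)$. These functions are locally Lipschitz, do not vanish, and tend to $0$. Almost everywhere, $\alpha_i'=\nu\cdot B'\nu$ with $\nu$ a corresponding unit eigenvector. Hence
\be\label{eigen}
(\log|\alpha_i|)'=-\alpha_i+o(\alpha),\qquad i\in\{1,N\}.
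\ee
In particular, $\int^\infty\alpha\,ds=\infty$.

Suppose that $\alpha_1<0$. Then $\alpha=|\alpha_1|$ for large $s$. This is clear if $\alpha_N<0$, and if $\alpha_N>0$ it follows from $(\log(|\alpha_1|/\alpha_N))'\ge\alpha/2$. By \eqref{eigen}, $\alpha$ is then eventually increasing, which is impossible.

So $\alpha_1>0$ and $\alpha=\alpha_N$. By \eqref{eigen}, $(1/\alpha_N)'\to1$, and $\alpha_N\sim1/s$. For each $\eps\in(0,1)$ we then have $(1/\alpha_1)'\le1+\eps/(s\alpha_1)$ for large $s$, whence $1/\alpha_1\le s/(1-\eps)+Cs^\eps$. Thus $sB$ tends to the identity matrix, and \eqref{caseN} follows from \eqref{vQ}.
\end{proof}

\begin{prop}\label{propprofile}
If \eqref{caseN} holds, then, as $(t,x)\to(T,0)$,
\be\label{fullprofile}
u(t,x)=(1+o(1))\,\kappa\Bigl[T-t+\frac{(p-1)|x|^2}{8p\,|\log|x||}\Bigr]^{-\beta}.
\ee
\end{prop}

\begin{proof}
In the region $|x|\le4\sqrt{T-t}$, \eqref{fullprofile} follows from $W\to\kappa$. For small $b\ne0$, set $\sigma=-2\log|b|$. It remains to study $W_b(s,0)$ for $s\ge\sigma+\log16$. The constants below do not depend on $b$. Let
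$$m=\av{W_b},\qquad G=\bigl(\|\nabla W_b\|^2+e^{-2(\beta+1)s}\bigr)^{1/2},\qquad P=(\kappa/m)^{p-1},\qquad\Gamma=G/m.$$

{\bf Step 1.} {\it Values at time $\sigma$.}
We have $W_b(\sigma,y)=W(\sigma,y+b/|b|)$. For $|\nu|=1$, the functionals $\psi\mapsto\av{\psi(\cdot+\nu)}$ are uniformly bounded on $L^2_\rho$, and $\av{|y+\nu|^2-2N}=1$. Also, \eqref{caseN} and Lemma~\ref{lempoint} give $|\nabla W(\sigma,y)|\le C\sigma^{-1}e^{|y|^2/16}$. Hence, as $b\to0$,
\be\label{init}
\theta:=P(\sigma)-1=(1+o(1))\frac{p-1}{4p\sigma},\qquad\Gamma(\sigma)\le C\theta .
\ee

{\bf Step 2.} {\it The mean follows the ordinary differential equation.}
Let $\tau=s-\sigma$ and $P_0=1+\theta e^\tau$. For a small fixed $\delta>0$, consider the maximal interval starting at $\sigma$ on which
\be\label{boot}
m>0,\qquad P_0/2\le P\le2P_0,\qquad\Gamma\le\delta .
\ee
For $|z|\le M+1$ and $0<m\le M+1$, we have
$$|f(z)-f(m)-f'(m)(z-m)|\le C(z-m)^2/m.$$
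Indeed, this follows from Taylor's formula if $|z-m|\le m/2$, and from the Lipschitz bound on $f$ otherwise. By \eqref{eqW}, \eqref{estg} and \eqref{poincare}, we deduce that $m'=m^p-\beta m+O(G^2/m)$, that is,
\be\label{eqP}
P'=P-1+O(P\Gamma^2).
\ee

Next, each first derivative $z$ of $W_b$ solves $z_s=(\cL-\frac12-\beta+f'(W_b))z$, up to a derivative of $g_b$. Since $\|W_b-m\|\le C\delta$, we may apply \eqref{smallV} to $f'(W_b)-f'(m)$ with $\eta=1/32$, if $\delta$ is small. Testing with $z\rho$, we get, for small $b$,
$$G'/G\le pm^{p-1}-\beta-\tfrac12+\tfrac1{16}.$$
Since $(p-1)m^{p-1}=1/P$, this gives $\Gamma'/\Gamma\le1/P-\frac7{16}+C\Gamma^2$. With \eqref{eqP}, and $\delta$ smaller if necessary, we obtain $(\log(P\Gamma))'\le5/8$. Therefore
\be\label{estGamma}
\Gamma\le C\theta e^{5\tau/8}/P_0\le C\theta^{3/8}.
\ee
Since $P_0'=P_0-1$ and $P=P_0$ at $\tau=0$, \eqref{eqP} and \eqref{estGamma} yield
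\be\label{estP}
|P-P_0|\le Ce^\tau\int_0^\infty\frac{\theta^2e^{\tau'/4}}{1+\theta e^{\tau'}}\,d\tau'\le C\theta^{7/4}e^\tau\le C\theta^{3/4}P_0 .
\ee
For small $b$, \eqref{estGamma} and \eqref{estP} strictly improve \eqref{boot}. They thus hold for all $s\ge\sigma$.

\smallskip
{\bf Step 3.} {\it Pointwise values.}
For $s\ge\sigma+\log16$, Lemma~\ref{lempoint} and Step~2 give
$$|\nabla W_b(s,y)|\le CG(s-\log16)e^{|y|^2/16}\le C\theta^{3/8}m(s)e^{|y|^2/16}.$$
Hence $|W_b(s,0)-m(s)|\le C\theta^{3/8}m(s)$. Uniformly in such $s$, we conclude that
$$u(t,b)=(1+o(1))\,e^{\beta s}\kappa P_0^{-\beta}=(1+o(1))\,\kappa\bigl(T-t+\theta|b|^2\bigr)^{-\beta}\quad\hbox{as }b\to0.$$
By \eqref{init}, this is \eqref{fullprofile}.
\end{proof}

\begin{prop}\label{propdeg}
If \eqref{caseD} holds, then $(T-t)^\gamma I_{0,r}(t)\to\infty$ for all $r>0$ and $\gamma<1/4$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Positivity and smoothness.}
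We have $\|(w_0)_-(s)\|\to0$. By Lemma~\ref{lemeps} and continuity in $b$, $u\ge-C_1$ in $(0,T)\times B_{r_1}$ for some $C_1,r_1>0$. The function $\bar u=u+C_1+C_1^pt$ is then a nonnegative supersolution of the heat equation in this cylinder.

Let $(t,x)$ be close to $(T,0)$ and put $d^2=T-t+|x|^2$. Since $W\to\kappa$, we have $\bar u(t-d^2,\cdot)\ge cd^{-2\beta}$ in $B_{2d}$. Comparison with the Dirichlet heat flow in $B_{2d}$ gives $\bar u(t,x)\ge cd^{-2\beta}$. For small $d$, the same bound holds for $u$, with a smaller $c>0$.

We now decrease $r_0$ in Section~\ref{secloc}, which does not affect \eqref{caseD}, so that this bound holds in $B_{3r_0}$ for $t$ near $T$. For large $s$ we get
$$c(1+|y|)^{-2\beta}\le W(s,y)\le M+1,\qquad y\in\R^N.$$
By repeated interior estimates for $u$ on parabolic cylinders of radius $\sqrt{T-t}$, it follows that
\be\label{poly}
|f^{(j)}(W)|+|\nabla^jW|+|\nabla^jg|\le C_j(1+|y|)^{C_j},\qquad j\ge0.
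\ee

{\bf Step 2.} {\it Derivatives in the flat direction.}
We write $F\prec e^{\lambda s}$ if $|F(s,y)|\le C_\eps e^{(\lambda+\eps)s+\eps|y|^2}$ for every $\eps>0$. By \eqref{poly} and the location of its support, all space derivatives of $g$ are $\prec e^{-Ks}$ for every $K$. By \eqref{caseD} and Lemma~\ref{lempoint}, $\partial_\nu W\prec e^{-s/2}$. On unit balls we have the interpolation inequality
$$\|F\|_{C^j}\le C\|F\|_{C^0}^{1-j/l}\|F\|_{C^l}^{j/l}.$$
Taking $l$ large and using \eqref{poly}, we get $\partial_\nu^jW\prec e^{-s/2}$ for all $j\ge1$. Thus
\be\label{Zj}
Z_j:=\partial_\theta^jW_{\theta\nu}\big|_{\theta=0}=e^{js/2}\partial_\nu^jW\prec e^{(j-1)s/2},\qquad j\ge1.
\ee

Let $\cA=\partial_s-\cL+\beta-f'(W)=\partial_s-\cL-1-V$. Differentiate \eqref{eqW}, with $b=\theta\nu$, $j$ times in $\theta$. We find that $\cA Z_j-e^{js/2}\partial_\nu^jg$ is a linear combination of terms $f^{(l)}(W)Z_{j_1}\cdots Z_{j_l}$, with $l\ge2$ and $j_1+\dots+j_l=j$. Hence
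\be\label{AZj}
\cA Z_j\prec e^{(j-2)s/2},\qquad j\ge1.
\ee
On the other hand, testing with $Z_+\rho$ and using \eqref{Vo}, we see that for each $\eps>0$ and $s\ge s(\eps)$,
\be\label{linear}
\cA Z\le h\quad\Longrightarrow\quad\frac d{ds}\|Z_+\|\le(1+\eps)\|Z_+\|+\|h\|.
\ee
Applied to $\pm Z_4$, \eqref{AZj} and \eqref{linear} give $\|Z_4\|\le C_\eps e^{(1+\eps)s}$ for every $\eps>0$. By Lemma~\ref{lempoint}, we obtain an improvement of \eqref{Zj} for $j=4$:
\be\label{Z4}
Z_4\prec e^s .
\ee

{\bf Step 3.} {\it Lower bound by the Taylor polynomial.}
Fix $\eps\in(0,1/16)$. For small $\theta\ne0$, let $\sigma=-2\log|\theta|$ and
$$R=W+\theta Z_1+\frac{\theta^2}2Z_2+\frac{\theta^3}6Z_3-W_{\theta\nu}.$$
At time $\sigma$, $W_{\theta\nu}$ is the translate of $W$ by a unit vector. By Taylor's formula and \eqref{Z4},
$$\|R(\sigma)\|\le C\theta^4e^{(1+\eps)\sigma}.$$
Both $W$ and $W_{\theta\nu}$ are positive, and $f$ is convex on $(0,\infty)$. Therefore $\cA(W_{\theta\nu}-W)\ge g_{\theta\nu}-g$. For $s\ge\sigma$ we have $|\theta|e^{s/2}\ge1$. So \eqref{AZj} and \eqref{estg} show that $\cA R\le h$, where
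$$\|h(s)\|\le Ce^{(\eps-1)s}\sum_{j=0}^3\bigl(|\theta|e^{s/2}\bigr)^j\le C|\theta|^3e^{(1/2+\eps)s}.$$
By \eqref{linear}, for $s\ge\sigma$,
$$\|R_+(s)\|\le Ce^{(1+\eps)s}\bigl(\theta^4+|\theta|^3e^{-\sigma/2}\bigr)\le C\theta^4e^{(1+\eps)s}.$$
Taking means and using \eqref{Zj} for $j=1,2$, we arrive at
\be\label{meanlower}
\av{W_{\theta\nu}(s)}\ge\av{W(s)}+\frac{\theta^3}6\av{Z_3(s)}-Ce^{\eps s}\bigl(|\theta|+\theta^2e^{s/2}+\theta^4e^s\bigr),\qquad s\ge\sigma,
\ee
with $C$ independent of $\theta$ and $s$.

\smallskip
{\bf Step 4.} {\it Conclusion.}
Fix a large $s$, and choose the sign of $\theta$ so that $\theta^3\av{Z_3(s)}\ge0$. If $e^{-s/2}\le|\theta|\le e^{-(1/4+\eps)s}$, the error term in \eqref{meanlower} is $O(e^{-\eps s})$. Consequently,
$$\av{W(s,\cdot+\xi\nu)}\ge\kappa/2$$
for all $\xi=\theta e^{s/2}$ in an interval of length $e^{(1/4-\eps)s}-1$. Since $0<W\le M+1$, there exist $R_0,c>0$, independent of $s$ and $\xi$, such that $\int_{B_{R_0}(\xi\nu)}W^{q^*}dy\ge c$. For large $s$, these balls lie in $\{|y|<\min(r,r_0)e^{s/2}\}$, where $W=w_0$. Summing over a disjoint family of them, we get
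$$I_{0,r}(t)=\int_{|y|<re^{s/2}}|w_0(s,y)|^{q^*}dy\ge ce^{(1/4-\eps)s}.$$
As $\eps$ is arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i), (ii) By Proposition~\ref{propomega}, we may assume that $a=0\in\Omega$ and, changing the sign of $u$ if necessary, that $W\to\kappa$. Assertion (ii) follows from Propositions~\ref{propalt} and~\ref{propdeg}.

At a nondegenerate point we have \eqref{fullprofile}. In particular, $0$ is the only blow-up point in $\overline B_r$ for small $r$. Replacing $r$ by any $r'\in(0,r)$ then changes $I_{0,r}(t)$ by a bounded amount. With $s=-\log(T-t)$, the region $|x|\le se^{-s/2}$ contributes $O(s^{N/2}\log s)$. For $se^{-s/2}\le|x|\le r'$, the term $T-t$ in \eqref{fullprofile} is negligible. Since $\beta q^*=N/2$ and $\kappa^{q^*}=(p-1)^{-N/2}$, this region contributes
$$|S^{N-1}|\Bigl(\frac{8p}{(p-1)^2}\Bigr)^{N/2}\int_{se^{-s/2}}^{r'}|\log\lambda|^{N/2}\frac{d\lambda}\lambda
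\sim|S^{N-1}|\Bigl(\frac{8p}{(p-1)^2}\Bigr)^{N/2}\frac{(s/2)^{1+N/2}}{1+N/2}=\Lambda s^{1+N/2},$$
up to a factor which is arbitrarily close to $1$ when $r'$ is small and $s$ is large. This proves (i).

\smallskip
(iii) We may assume that $\|u(t_0)\|_{q^*}<\infty$ for some $t_0$. By \eqref{far} there is a blow-up point, and we apply (i) or (ii).

\smallskip
(iv) The blow-up set is compact and nonempty, and its points are isolated. It is therefore finite. By \eqref{far} and the maximum principle, there is $C>0$ such that
\be\label{tail}
|u(t,x)|\le Ce^{Ct}\bigl((e^{t\Delta}|u_0|)(x)+e^{t-|x|}\bigr),\qquad0<t<T,\ |x|\ge R,
\ee
where $e^{t\Delta}$ is the heat semigroup in $\R^N$. Under our assumption on $u_0$, the right-hand side is bounded in $L^{q^*}(\R^N)$ for $t<T$. Hence the integral of $|u(t)|^{q^*}$ outside any neighborhood of the blow-up set stays bounded. We conclude by (i).
\end{proof}

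\section{Proof of Theorem~\ref{thm3}}

To a profile $\varphi$ we associate the self-similar solution $v_\varphi(t,x)=|t|^{-\beta}\varphi(x/\sqrt{|t|})$, $t<0$. The first three lemmas require no assumption on $p$ or on the sign of $u$.

\begin{lem}\label{lemdecay}
Let $\varphi\not\equiv0$ be a profile with $|\varphi|\le M$.
\begin{itemize}
\item[(i)] If $\varphi$ is not decaying, then $\max_{|b|=R}\|\varphi(\cdot+b)\|>\eps_0$ for every $R>0$.
\item[(ii)] If $\varphi$ is decaying, then $|y|^{2\beta}\varphi(y)=\varphi_\infty(y/|y|)+O(|y|^{-2})$ at infinity, where $\varphi_\infty$ is continuous and $\varphi_\infty\not\equiv0$. If in addition $\varphi\ge0$, then $\varphi\ge c(1+|y|)^{-2\beta}$ for some $c>0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the maximum in (i) is at most $\eps_0$ for some $R$. This is the case if $\varphi$ is decaying. Lemma~\ref{lemeps}, applied to $v_\varphi$, shows that $v_\varphi$ is bounded on $(-1,0)\times\partial B_R$. That is, $|\varphi(y)|\le C|y|^{-2\beta}$, which proves (i).

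It follows that $|v_\varphi|\le C|x|^{-2\beta}$. By parabolic regularity, $v_\varphi$ and $\partial_tv_\varphi$ extend continuously to $t=0$, $x\ne0$. Since $|y|^{2\beta}\varphi(y)=v_\varphi(-|y|^{-2},y/|y|)$, the expansion holds with $\varphi_\infty=v_\varphi(0,\cdot)$. If $\varphi_\infty\equiv0$, then $\varphi\in L^{q^*}(\R^N)$. But no nonzero profile belongs to this space, by \cite[Corollary~2]{MS}. Finally, if $\varphi\ge0$, then $\varphi>0$ and $v_\varphi(0,\cdot)\ge e^\Delta\varphi>0$.
\end{proof}

\begin{lem}\label{lempersist}
There exist $K,\eta>0$, depending only on $N,p,M$, with the following property. Let $T/2\le t_0<T$, and assume that $B:=B_{2K\sqrt{T-t_0}}(x_0)\subset\Omega$ and
\be\label{large}
(T-t_0)^\beta|u(t_0,x_0)|\ge\eps_0/2 .
\ee
Then $\int_B|u(t,x)|^{q^*}dx\ge\eta$ for all $t\in[t_0,T)$.
\end{lem}

\begin{proof}
Fix $t$, and define $t_j$ by $T-t_j=4^{-j}(T-t_0)$. Given $x_j$, we choose $x_{j+1}$ with $|x_{j+1}-x_j|\le K\sqrt{T-t_j}$ such that \eqref{large} holds at $(t_{j+1},x_{j+1})$. We stop at $x_j$ if $t_{j+1}>t$ or if there is no such point. For the last index $j$, we have $B_{K\sqrt{T-t_j}}(x_j)\subset B$, and we put
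$$v(\tau,x)=(T-t_j)^\beta u\bigl(T+(T-t_j)\tau,\,x_j+x\sqrt{T-t_j}\bigr).$$

Suppose that the lemma fails for $K=n$ and $\eta=1/n$, for every $n$. We obtain solutions $v_n$ in $(-2,0)\times B_n$ and times $\tau_n\in[-1,0)$ such that
$$|v_n|\le M|\tau|^{-\beta},\qquad|v_n(-1,0)|\ge\eps_0/2,\qquad\int_{B_n}|v_n(\tau_n,x)|^{q^*}dx\to0 .$$
Moreover, either $\tau_n<-1/4$, or $4^{-\beta}|v_n(-1/4,\cdot)|\le\eps_0/2$ in $B_n$. In both cases, $v_n$ is bounded in $(-2,\tau_n]\times B_{n/2}$ independently of $n$ large; in the second case this follows from Lemma~\ref{lemeps}.

Along a subsequence, $\tau_n\to\tau_*\in[-1,0]$, and $v_n$ converges to a bounded classical solution $v$ in $(-2,\tau_*]\times\R^N$ with $v(\tau_*,\cdot)=0$ and $v(-1,0)\ne0$. Now a bounded classical solution of $|v_\tau-\Delta v|\le C|v|$ in a half-space which vanishes at the final time vanishes identically; see \cite[Theorem~5.1]{ESS}, or \cite[Proposition~2.3]{MS}. This is a contradiction.
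\end{proof}

We now let $a=0$ be a blow-up point and set $u_\lambda(t,x)=\lambda^{2\beta}u(T+\lambda^2t,\lambda x)$.

\begin{lem}\label{lemannulus}
Let $\lambda_n\to0$ be such that $w_0(-2\log\lambda_n)\to\varphi\in\omega(0)$.
\begin{itemize}
\item[(i)] If $\varphi$ is decaying, then $u_{\lambda_n}\to v_\varphi$ uniformly on $[-1,0)\times\mathcal K$, for every compact $\mathcal K\subset\R^N\setminus\{0\}$.
\item[(ii)] Otherwise, $\int_{1<|x|<2}|u_{\lambda_n}(\tau_n,x)|^{q^*}dx\to\infty$ for every sequence $\tau_n\to0^-$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition~\ref{propomega}, $u_{\lambda_n}\to v_\varphi$ locally uniformly in $(-\infty,0)\times\R^N$.

(i) Let $\mathcal K'\subset\R^N\setminus\{0\}$ be a compact neighborhood of $\mathcal K$. Choose $\tau<0$ so close to $0$ that $\|\varphi(\cdot+b/\sqrt{|\tau|})\|\le\eps_0/2$ for $b\in\mathcal K'$. For large $n$, Lemma~\ref{lemeps} gives $|u_{\lambda_n}|\le C|\tau|^{-\beta}$ in $(-2,0)\times\mathcal K'$. The sequence is thus uniformly equicontinuous on $[-1,0)\times\mathcal K$, and (i) follows.

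(ii) By Lemma~\ref{lemdecay}(i), there is $R_0=R_0(N,p,M)$ such that every sphere $\partial B_R$ lies within distance $R_0$ of a point where $|\varphi|>\eps_0/2$. Let $\tau<0$ be close to $0$. We can then find at least $c|\tau|^{-1/2}$ points $x_i$ with $|\tau|^\beta|v_\varphi(\tau,x_i)|>\eps_0/2$, such that the balls $B_{2K\sqrt{|\tau|}}(x_i)$ are disjoint and contained in $\{1<|x|<2\}$. For large $n$, Lemma~\ref{lempersist} applies, after rescaling, to each of these balls. The lower limit of the integrals is therefore at least $c\eta|\tau|^{-1/2}$. It remains to let $\tau\to0$.
\end{proof}

\begin{lem}\label{lemloj}
Let $\varphi$ be a decaying profile with $|\varphi|\le M$. Assume that $\varphi\ge0$ or that $p$ is an odd integer. There exist $\delta,C>0$ and $\gamma\in(1,2]$ such that
$$|E(\psi)-E(\varphi)|\le C\bigl(\|\cN(\psi)\|^\gamma+\|\cN(\psi)\|^2\bigr)$$
for all $\psi\in W^{2,\infty}(\R^N)$ with $|\psi|\le M+1$ and $\|\psi-\varphi\|\le\delta$.
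\end{lem}

\begin{proof}
{\bf Step 1.} {\it Function spaces.}
Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of continuous functions with norms
$$\|h\|_{\mathcal X}=\sup\,(1+|y|)^{2\beta}|h|,\qquad\|h\|_{\mathcal Y}=\sup\,(1+|y|)^{2\beta+2}|h|.$$
Since $2\beta p=2\beta+2$, $f$ maps $\mathcal X$ into $\mathcal Y$. This map is analytic near $\varphi$. Indeed, it is a polynomial if $p$ is odd. If $\varphi\ge0$, we use the lower bound in Lemma~\ref{lemdecay}(ii) and expand $\varphi^p(1+h/\varphi)^p$ in a binomial series.

The resolvent $\cR=(\beta-\cL)^{-1}$ is bounded on $L^\infty$ and from $L^2_\rho$ to $H$. We claim that $\cR:\mathcal Y\to\mathcal X$ is compact. The function $\bar h=2|y|^{-2\beta}-|y|^{-2\beta-1}$ satisfies $(\beta-\cL)\bar h\ge\frac14|y|^{-2\beta-1}$ for large $|y|$. For large $R$, the maximum principle for bounded functions thus gives
$$|\cR h|\le\Bigl(\frac4R\|h\|_{\mathcal Y}+R^{2\beta}\max_{|y|=R}|\cR h|\Bigr)\bar h\quad\hbox{in }\{|y|\ge R\}.$$
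Hence $\|\cR h\|_{\mathcal X}\le CR^{-1}\|h\|_{\mathcal Y}+C_R\|\cR h\|_{C(\overline B_R)}$. By elliptic estimates, $\cR:\mathcal Y\to C(\overline B_R)$ is compact for each $R$, and the claim follows.

\smallskip
{\bf Step 2.} {\it Reduction to finite dimensions.}
Let $L=p(M+1)^{p-1}$. There exist $\zeta_1,\dots,\zeta_d\in C_c^\infty(\R^N)$ such that
\be\label{coercive}
\|\nabla h\|^2+\sum_{i=1}^d\av{h\zeta_i}^2\ge\frac12\|h\|_H^2+L\|h\|^2,\qquad h\in H.
\ee
To see this, take orthonormal eigenfunctions of $-\cL$ for all eigenvalues up to $2(L+1)$, multiply them by $\sqrt{L+1}$, and approximate them in $L^2_\rho$. Put $\Pi h=\sum_i\av{h\zeta_i}\zeta_i$, and consider the equation
\be\label{reduced}
\phi=\cR\Bigl(f(\phi)-\Pi(\phi-\varphi)+\sum_i\xi_i\zeta_i\Bigr),\qquad\phi\in\mathcal X,\ \xi\in\R^d.
\ee
It is satisfied by $(\phi,\xi)=(\varphi,0)$. By Step~1, its linearization in $\phi$ at this point is a compact perturbation of the identity. An element $h$ of the kernel belongs to $H$ and solves $(\beta-\cL+\Pi)h=f'(\varphi)h$, so that $h=0$ by \eqref{coercive}.

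The analytic implicit function theorem now provides solutions $\phi=\varphi_\xi$ for small $\xi$, with $\varphi_0=\varphi$ and $|\varphi_\xi|\le M+1$. They depend analytically on $\xi$ in $\mathcal X$, and then also in $H$, by \eqref{reduced}. Therefore $F(\xi)=E(\varphi_\xi)$ is analytic, and $\partial_iF=-\av{\cN(\varphi_\xi)\,\partial_{\xi_i}\varphi_\xi}$. The \L ojasiewicz gradient inequality in $\R^d$ (see \cite{Si}) gives $\gamma\in(1,2]$ such that, for small $\xi$,
\be\label{lojfinite}
|F(\xi)-F(0)|\le C|\nabla F(\xi)|^\gamma\le C\|\cN(\varphi_\xi)\|^\gamma .
\ee

{\bf Step 3.} {\it Conclusion.}
Given $\psi$, let $\xi_i=\av{(\psi-\varphi)\zeta_i}$, so that $|\xi|\le C\delta$, and let $h=\psi-\varphi_\xi$. By \eqref{reduced}, $\cN(\varphi_\xi)=-\Pi h$. Hence
$$-\cN(\psi)=(\beta-\cL+\Pi)h-\bigl(f(\psi)-f(\varphi_\xi)\bigr).$$
Testing with $h\rho$ and using \eqref{coercive}, we get $\|h\|_H\le2\|\cN(\psi)\|$. It follows that $\|\cN(\varphi_\xi)\|\le C\|\cN(\psi)\|$ and
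$$|E(\psi)-F(\xi)|\le\|\cN(\varphi_\xi)\|\,\|h\|+C\|h\|_H^2\le C\|\cN(\psi)\|^2 .$$
Together with \eqref{lojfinite}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We take $a=0$, which lies in $\Omega$ by Proposition~\ref{propomega}.

\smallskip
{\bf Step 1.} {\it Uniqueness of the profile.}
Let $\varphi\in\omega(0)$ be decaying. If $u_0\ge0$, then $\varphi\ge0$, so Lemma~\ref{lemloj} applies under either assumption. By \eqref{energy}, the function $\mathcal E(s)=E(W(s))-E(\varphi)+e^{-2s}$ decreases strictly to $0$. As long as $\|W(s)-\varphi\|\le\delta$, Lemma~\ref{lemloj} gives $\mathcal E\le CD^\gamma$, and therefore
$$-\frac d{ds}\mathcal E^{1-1/\gamma}\ge cD\ge c\|W_s\|.$$
Choose $s_n\to\infty$ with $W(s_n)\to\varphi$. Then
$$\|W(s)-\varphi\|\le\|W(s_n)-\varphi\|+C\mathcal E(s_n)^{1-1/\gamma}$$
for $s\ge s_n$, as long as the left-hand side has not reached $\delta$. The right-hand side tends to $0$ as $n\to\infty$. So the bound holds for all $s\ge s_n$ when $n$ is large, and $W(s)\to\varphi$.

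\smallskip
{\bf Step 2.} {\it End of the proof of assertion (i).}
By Step~1 and Lemma~\ref{lemannulus}(i), $u_\lambda\to v_\varphi$ as $\lambda\to0$, uniformly on $\{t<0,\ |t|+|x|^2=1\}$. This is \eqref{conical}. Since $|v_\varphi|\le C(|t|+|x|^2)^{-\beta}$, the origin is an isolated blow-up point, and
$$|u(t,x)|^{q^*}=|v_\varphi(t-T,x)|^{q^*}+o\bigl((T-t+|x|^2)^{-N/2}\bigr).$$
For small $r$, we deduce from Lemma~\ref{lemdecay}(ii) that
$$I_{0,r}(t)=\int_{|y|<re^{s/2}}|\varphi|^{q^*}dy+o(s)=\frac s2\int_{S^{N-1}}|\varphi_\infty|^{q^*}+o(s).$$

{\bf Step 3.} {\it Proof of assertion (ii).}
Assume that $\omega(0)$ contains no decaying profile, and let $J>0$. By Lemma~\ref{lemannulus}(ii) and compactness, there is $\delta>0$ such that
\be\label{annuli}
\int_{\lambda<|x|<2\lambda}|u(t,x)|^{q^*}dx\ge J\qquad\hbox{whenever }\ \delta^{-1}\sqrt{T-t}\le\lambda\le\delta .
\ee
Summing over dyadic values of $\lambda$, we get $\liminf_{t\to T}I_{0,r}(t)/|\log(T-t)|\ge J/(2\log2)$. Since $J$ is arbitrary, (ii) follows.

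We note that, whatever $\omega(0)$ is, Lemmas~\ref{lemannulus} and~\ref{lemdecay}(ii) give \eqref{annuli} for {\it some} $J,\delta>0$. This justifies Remark~\ref{rem1}(iii).

\smallskip
{\bf Step 4.} {\it Proof of assertion (iii).}
The blow-up set is compact and nonempty, by \eqref{far}. If $\mu(a)=\infty$ for some $a$, we apply (ii). Otherwise all blow-up points are isolated, so there are finitely many. Since $q^*>1$, we conclude by (i) and \eqref{tail}.
\end{proof}

\section{Appendix: A degenerate point with rate $(T-t)^{-1/4}$}

Let $\Omega=\R$ and $H_4(y)=y^4-12y^2+12$. There exist positive solutions blowing up at $0$ for which
$$w_0(s)=\kappa-c_0e^{-s}H_4+o(e^{-s})\quad\hbox{in }H,$$
with $c_0>0$; see \cite{HV92}, \cite{HV93}, and also \cite{BK}. Since $\av{H_4(\cdot\pm1)}=1$, Step~1 of the proof of Proposition~\ref{propprofile} now gives
$$\theta=(1+o(1))c_1b^2,\qquad\Gamma(\sigma)\le C\theta,\qquad\hbox{with }c_1=(p-1)c_0/\kappa.$$
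Steps~2 and~3 of that proof use only $0<\theta\to0$ and $\Gamma(\sigma)\le C\theta$. Hence
$$u(t,x)=(1+o(1))\,\kappa\,(T-t+c_1x^4)^{-\beta}\quad\hbox{as }(t,x)\to(T,0).$$
Since $\beta q^*=1/2$, we obtain, for small $r$,
$$\lim_{t\to T}\,(T-t)^{1/4}I_{0,r}(t)=(p-1)^{-1/2}\int_\R\frac{dz}{\sqrt{1+c_1z^4}}\in(0,\infty).$$
Thus Theorem~\ref{thm1}(ii) fails for $\gamma=1/4$ when $N=1$.

\end{document}
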